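# A short proof of well-posedness for the singular parabolic Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mueller and Tribe proved existence, uniqueness in law and the Markov property for measure-valued solutions of $\partial_tu=\frac12\Delta u+\kappa u\dot F$ on $\mathbb R^d$, $d\ge3$. Here $\dot F$ is white in time with spatial covariance $|x-y|^{-2}$, and $\kappa<(d-2)/2$. We give a short, self-contained proof based on a two-sided Brownian bridge estimate, which follows from three explicit comparison functions. The proof also gives pathwise uniqueness and covers the endpoint $\kappa=(d-2)/2$, where uniqueness was left open. Their extinction and support theorems then follow from the Cameron–Martin formula.

## 1. Results

Fix $d\ge3$ and $0<\kappa\le(d-2)/2$. Let $\alpha\in(0,(d-2)/2]$ be the smaller root of
$$\alpha(d-2-\alpha)=\kappa^2 .$$
Let $G_t$ and $P_t$ be the Brownian kernel and semigroup, and put
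$$V(x,y)=\frac{\kappa^2}{|x-y|^2},\qquad K_t(x,y;x',y')=G_t(x-x')G_t(y-y')\Big(1+\frac{t^\alpha}{|x-y|^\alpha|x'-y'|^\alpha}\Big).$$
Let $\mathcal M$ be the space of nonnegative Radon measures on $\mathbb R^d$, with the vague topology. Let $\mathcal H_\rho$ consist of those $\mu\in\mathcal M$ for which
$$N_{a,\rho}(\mu):=\iint e^{-a|x|-a|y|}(1+|x-y|^{-\rho})\,\mu(dx)\mu(dy)$$
is finite for some $a\ge0$. Put $\mathcal H_{\alpha+}=\bigcup_{\rho>\alpha}\mathcal H_\rho\subset\mathcal H_\alpha$. Filtrations are assumed, without loss of generality, to satisfy the usual conditions.

A **solution** is a continuous adapted $\mathcal M$-valued process $u$, with $u_0\in\mathcal H_\alpha$ a.s., that satisfies the following two conditions.

**(S1)** For $f\in C_c^2$, the process $z_t(f)=u_t(f)-u_0(f)-\int_0^tu_s(\frac12\Delta f)\,ds$ is a continuous local martingale, and
$$\langle z(f)\rangle_t=\int_0^t\!\iint f(x)f(y)V(x,y)\,u_s(dx)u_s(dy)\,ds .$$

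**(S2)** There is $C=C(d,\kappa)$ such that, for $t>0$ and Borel $f\ge0$, we have $E[u_t(f)\mid u_0]=u_0(P_tf)$ and
$$E[u_t(f)^2\mid u_0]\le C\int f(x')f(y')K_t(x,y;x',y')\,u_0(dx)u_0(dy)\,dx'dy'.$$

This is the definition of Mueller and Tribe [MT], except that they require $\kappa<(d-2)/2$ and $u_0\in\mathcal H_{\alpha+}$. The main theorem is the following.

**Theorem 1.** *For each $\mu\in\mathcal H_\alpha$ there is a solution with $u_0=\mu$, and its law $Q_\mu$ is unique. For bounded measurable $H$ on $C([0,\infty),\mathcal M)$, the map $\mu\mapsto Q_\mu(H)$ is Borel. Every solution satisfies $u_t\in\mathcal H_{\alpha+}$ a.s. for each $t>0$, and*
$$E[H(u_{t+\cdot})\mid\mathcal F_t]=Q_{u_t}(H)\quad\text{a.s., for each }t\ge0. \tag{1}$$

We also reprove the other two theorems of [MT].

**Theorem 2.** *Let $u$ be a solution.*

1. *If $u_0(1)<\infty$ a.s., then $u_t(1)\to0$ a.s. as $t\to\infty$.*
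2. *If $Eu_0$ is uniformly bounded on unit balls, then $u_t(A)\to0$ in probability for every bounded Borel set $A$.*

**Theorem 3.** *Let $u$ be a solution with $u_0\ne0$ a.s., and fix $t>0$. Almost surely:*

1. *every Borel set of positive $u_t$-measure has Hausdorff dimension at least $d-\alpha$;*
2. *the closed support of $u_t$ is $\mathbb R^d$;*
3. *$u_t$ is singular with respect to Lebesgue measure.*

### Previous work

For $\kappa<(d-2)/2$ and data in $\mathcal H_{\alpha+}$, all three theorems are due to Mueller and Tribe. I know of no other proof, and the recent papers [KT, DHL] refer to [MT] for the solution theory.

Mueller and Tribe note that their chaos expansion still converges at the endpoint and for data in $\mathcal H_\alpha$, and that Theorems 2 and 3 extend to it. They leave uniqueness open in both cases, and [KT] records the endpoint question as open. Pathwise uniqueness is not treated in [MT].

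### What is new

Each main step of the original proof is replaced by a shorter one.

| Step | In [MT] | Here |
|---|---|---|
| Bridge estimate | Bessel bridges, skew product, large deviations, an auxiliary Markov chain | A time change and explicit comparison functions |
| Existence | A chaos expansion, a second construction for positivity, and their identification | One positive Cauchy sequence |
| Uniqueness | Approximate self-duality, with singular integral estimates on $\mathbb R^{8d}$ | Minimality of the second moment |
| Theorems 2, 3(2), 3(3) | A differential inequality, duality, scaling, equations in tubes, mixing | Cameron–Martin shifts |

The main new ingredient is a lower bound matching the upper bridge estimate of [MT]. It shows that (S2) bounds the second moment by a constant multiple of the *minimal* solution of the moment equation, and this forces equality. No room in the exponents is needed, so both boundary cases are included. Propositions 5 and 6 also give strong existence and pathwise uniqueness. We make no claim for $\kappa>(d-2)/2$, or about uniqueness without a second moment bound.

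### Borrowed ideas

The approximation is Kahane's construction of multiplicative chaos [K], used on Wiener space as in [MSZ]. Its behaviour under shifts is central in [S]. Operators with constant drift are a known tool for sharp Gaussian bounds; see [BDS] and the work of Liskevich, Milman and Semenov cited there.

Minimality of the perturbation series is classical; see [JS], which also shows that Duhamel's equation can have other solutions. Comparing product moments of two solutions is a device from filtering theory [LH]. Combining fractional moments with a change of measure is standard for polymers [L].

The proofs below use only textbook results.

## 2. The bridge estimate

Write $q(z)=\kappa^2/(2|z|^2)$. The symbol $\asymp$ denotes two-sided bounds with constants depending only on $d$ and $\kappa$.

**Lemma 4.** *If $X$ is a Brownian bridge from $x\ne0$ to $y\ne0$ in time $t$, then*
$$E\exp\int_0^tq(X_s)\,ds\ \asymp\ 1+\Big(\frac t{|x||y|}\Big)^\alpha .$$

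**Proof.** Realize the bridge as $X_s=(1-s/t)(x+B_v+vy/t)$, where $v=st/(t-s)$ and $B$ is a standard Brownian motion. Since $dv=(1-s/t)^{-2}ds$,
$$\int_0^tq(X_s)\,ds=\int_0^\infty q(x+B_v+vy/t)\,dv .$$
By scaling and rotation, the expectation in the lemma equals
$$g(z):=E\exp\int_0^\infty q(Y_v)\,dv,\qquad Y_v=z+B_v+ve_1,$$
for some $z$ with $|z|=|x||y|/t$. Writing $r=|z|$, we must show that $g(z)\asymp1+r^{-\alpha}$.

Let $\mathcal A=\frac12\Delta+\partial_1+q$. The process $Y$ never hits $0$. So, by Itô's formula, $h(Y_v)\exp\int_0^vq(Y)$ is a local supermartingale if $\mathcal Ah\le0$ off the origin, and a local submartingale while $Y$ stays in a region where $\mathcal Ah\ge0$.

Put $b=d-1-2\alpha\ge1$. The equation for $\alpha$ gives, for smooth $p$,
$$\mathcal A\big(e^{-z_1}r^{-\alpha}p(r)\big)=\tfrac12e^{-z_1}r^{-\alpha}\Big(p''+\frac brp'-p\Big). \tag{2}$$

*Upper bound.* Let $R=d+6\kappa^2$ and
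$$h_1=r^{-\alpha}e^{-r-z_1},\qquad h_2=2-\frac{z_1}{r+R}.$$
Then $0<h_1\le r^{-\alpha}$, and (2) gives $\mathcal Ah_1=-bh_1/(2r)<0$. Also $1\le h_2\le3$, and for $r\ge R$,
$$\partial_1h_2=-\frac1{r+R}+\frac{z_1^2}{r(r+R)^2}\le-\frac R{(r+R)^2},$$
$$\Delta h_2=\frac{z_1}{r(r+R)^2}\Big(d+1-\frac{2r}{r+R}\Big)\le\frac{d+1}{(r+R)^2},\qquad qh_2\le\frac{6\kappa^2}{(r+R)^2}.$$
Hence $\mathcal Ah_2\le0$ for $r\ge R$.

Choose a smooth $\chi$ with values in $[0,1]$ that vanishes near $0$ and equals $1$ for $r\ge R$. On $\{0<r\le R\}$, the function $\mathcal A(\chi h_2)$ is bounded, while $h_1$ and $-\mathcal Ah_1$ are bounded below by positive constants. So for large $M$, the function $h=Mh_1+\chi h_2$ satisfies $h\ge1$ and $\mathcal Ah\le0$ on $\mathbb R^d\setminus\{0\}$. The supermartingale inequality and monotone convergence give
$$g\le h\le3+Mr^{-\alpha}.$$

*Lower bound.* Since $g\ge1$, we may assume $r<1$. On the annulus $\varepsilon\le r\le1$, take $p=e^r\log(r/\varepsilon)$ and $h_3=e^{-z_1}r^{-\alpha}p$. Then $\mathcal Ah_3\ge0$ by (2), because
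$$p''+\frac brp'-p=\frac{2e^r+bp}r+\frac{(b-1)e^r}{r^2}\ge0 .$$
Moreover, $h_3=0$ on $\{r=\varepsilon\}$ and $h_3\le e^2\log(1/\varepsilon)$ on $\{r=1\}$.

Stop the local submartingale when $Y$ leaves the annulus. It is dominated by a multiple of $\exp\int_0^\infty q(Y)$, which is integrable by the upper bound. Optional stopping gives
$$r^{-\alpha}\log(r/\varepsilon)\le h_3(z)\le e^2\log(1/\varepsilon)\,g(z).$$
Letting $\varepsilon\to0$ yields $g(z)\ge e^{-2}r^{-\alpha}$. ∎

## 3. The noise and the second moment

### The noise

Let $S=(0,\infty)\times\mathbb R^d$, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(S)$. For $\theta=(\lambda,z)\in S$ and $n\in[0,\infty]$, put
$$\sigma_x(\theta)=\kappa(4\lambda/\pi)^{d/4}e^{-2\lambda|x-z|^2},\qquad\sigma^n_x(\theta)=\sigma_x(\theta)1_{\{\lambda\le n\}}.$$
A Gaussian integral gives, for $n\le k$,
$$\langle\sigma^n_x,\sigma^k_y\rangle=V_n(x,y):=\kappa^2\int_0^ne^{-\lambda|x-y|^2}d\lambda. \tag{3}$$
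Thus $V_n\uparrow V$ and $V_n(x,x)=\kappa^2n$.

For a measure $\nu$, let $\nu(f\sigma)$ denote the function $\theta\mapsto\int f(x)\sigma_x(\theta)\,\nu(dx)$. Then
$$\langle\nu(f\sigma),\nu'(g\sigma)\rangle=(\nu\otimes\nu')(V\,f\otimes g)$$
whenever $f,g\ge0$ or the right side converges absolutely.

### The second moment

Call a random measure $u_0$ **admissible** if $EN_{a,\alpha}(u_0)<\infty$ for some $a\ge0$. In that case $m_0=E[u_0\otimes u_0]$ does not charge the diagonal. With $B,B'$ independent Brownian motions started at $x,y$, define measures on $\mathbb R^{2d}$ by
$$m^n_t(\varphi)=\int m_0(dx,dy)\,\mathbf E_{x,y}\Big[\varphi(B_t,B'_t)\exp\int_0^tV_n(B_s,B'_s)\,ds\Big],\qquad m_t=m_t^\infty .$$
Then $m^n_t\uparrow m_t$. Applying Lemma 4 to $(B-B')/\sqrt2$, we see that for $t>0$ the measure $m_t$ has a density satisfying
$$m_t(x',y')\asymp\int K_t(x,y;x',y')\,m_0(dx,dy). \tag{4}$$
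Since $G_t(x-x')\le C_{t,a}e^{a|x'|-a|x|}$, it follows that
$$m_t(x',y')\le C'_{t,a}\,EN_{a,\alpha}(u_0)\;e^{a|x'|+a|y'|}(1+|x'-y'|^{-\alpha}). \tag{5}$$
In particular $m_t$ is a Radon measure.

For a measurable family $w=(w_t)$ of nonnegative measures on $\mathbb R^{2d}$, define
$$(Tw)_t(\varphi)=\int_0^tw_s(V\,P_{t-s}\varphi)\,ds,$$
where $P$ acts in both variables. Expanding the exponential in the definition of $m$ and using the Markov property gives
$$m=\sum_{k\ge0}T^km^0,\qquad\text{and so}\qquad m=m^0+Tm. \tag{6}$$

Given $f\in C_c$ and $t>0$, choose $0\le g\in C_c$ with $P_sg\ge|f|$ for all $s\le t$. By (6), $(Tm)_t(g\otimes g)\le m_t(g\otimes g)<\infty$. As $V$ is bounded away from zero on compact sets, this gives
$$\int_0^tm_s\big((1+V)\,|f|\otimes|f|\big)\,ds<\infty. \tag{7}$$

### Solutions driven by a given noise

Let $W$ be a cylindrical $(\mathcal F_t)$-Brownian motion on $L^2(S)$. A **$W$-solution** is a continuous adapted $\mathcal M$-valued process $u$, with $u_0$ admissible, that has the following two properties. First, for some constant $C$, all $t>0$ and all Borel $f\ge0$,
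$$Eu_t(f)=Eu_0(P_tf),\qquad E\,u_t(f)^2\le C\,m_t(f\otimes f). \tag{8}$$
Second, for $f\in C_c^2$,
$$u_t(f)=u_0(f)+\int_0^tu_s(\tfrac12\Delta f)\,ds+\int_0^t\langle u_s(f\sigma),dW_s\rangle. \tag{9}$$

Applying (8) to $x\mapsto|f(x)|\sigma_x(\theta)$ and integrating over $\theta$ gives, for Borel $f$,
$$E\|u_s(|f|\sigma)\|^2\le C\,m_s(V\,|f|\otimes|f|). \tag{10}$$
So, by (7), the stochastic integral in (9) is a square-integrable martingale.

## 4. Existence

Let $u_0$ be admissible and $\mathcal F_0$-measurable. Take a Brownian motion $B$ independent of everything else, and let $\mathbf E_x$ integrate over $B$ only. For $n\in\mathbb N$ put
$$Z^n_t(B)=\exp\Big(\int_0^t\langle\sigma^n_{B_s},dW_s\rangle-\tfrac12\kappa^2nt\Big),\qquad u^n_t(f)=\int u_0(dx)\,\mathbf E_x[f(B_t)Z^n_t(B)]. \tag{11}$$

**Proposition 5.** *There is a $W$-solution $u$ starting at $u_0$ such that $u^n_t(f)\to u_t(f)$ in $L^2$ for all $t$ and all $f\in C_c$. It satisfies $E[u_t\otimes u_t]=m_t$.*

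**Proof.** For each path $B$, the process $Z^n(B)$ is a mean-one martingale with $E\sup_{s\le t}Z^n_s(B)^2\le4e^{\kappa^2nt}$. Also, for $f\in C_c$,
$$E\int u_0(dx)\,\mathbf E_x\sup_{s\le t}|f(B_s)|<\infty .$$
By dominated convergence, $u^n$ is a continuous $\mathcal M$-valued process. Its mean is $Eu^n_t(f)=Eu_0(P_tf)$.

Apply Itô's formula to $f(B_t)Z^n_t$ and integrate over $B$. The two bounds above justify the stochastic Fubini theorem, which shows that $u^n$ satisfies (9) with $\sigma^n$ in place of $\sigma$.

For $n\le k$ and fixed paths $B,B'$, (3) gives
$$E[Z^n_t(B)Z^k_t(B')]=\exp\int_0^tV_n(B_s,B'_s)\,ds .$$
Hence $E[u^n_t\otimes u^k_t]=m^n_t$. Expanding squares, we get for $f\in C_c$
$$E\big(u^k_t(f)-u^n_t(f)\big)^2=(m^k_t-m^n_t)(f\otimes f),$$
$$E\big\|u^k_t(f\sigma^k)-u^n_t(f\sigma^n)\big\|^2=(V_km^k_t-V_nm^n_t)(f\otimes f).$$
The first quantity tends to $0$ for each $t$ as $n,k\to\infty$. By monotone convergence and (7), both tend to $0$ in $L^1_{\rm loc}(dt)$. The equation for $u^n$ and Doob's inequality therefore give
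$$E\sup_{s\le t}|u^k_s(f)-u^n_s(f)|^2\to0\qquad(f\in C_c^2).$$

Fix a countable set $\{f_i\}\subset C^2_c$ such that every $f\in C_c$ is a uniform limit of some of the $f_i$, with supports in one compact set. Along a subsequence, almost surely, every $u^n_\cdot(f_i)$ converges locally uniformly in time. By positivity, the same then holds for all $f\in C_c$. The limit $u$ is thus a continuous adapted $\mathcal M$-valued process.

Convergence in $L^2$ identifies the first two moment measures of $u$, and (8) holds with $C=1$. The integrands $u^n_s(f\sigma^n)$ are Cauchy in $L^2(\Omega\times[0,t]\times S)$, and along the subsequence they converge pointwise to $u_s(f\sigma)$. So we may pass to the limit in the equation and obtain (9). ∎

## 5. Pathwise uniqueness

**Proposition 6.** *Two $W$-solutions $u,v$ with $u_0=v_0$ are indistinguishable.*

**Proof.** *Step 1: the mild form.* Fix $t>0$ and $0\le f\in C_c^\infty$, and let $\varphi_s=P_{t-s}f$. We claim that
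$$u_t(f)=u_0(P_tf)+\int_0^t\langle u_s(\varphi_s\sigma),dW_s\rangle. \tag{12}$$

By the product rule and density of sums of products, (9) extends to smooth compactly supported functions of $(s,x)$, with $\partial_s+\frac12\Delta$ in place of $\frac12\Delta$. Apply this to $\chi(x/R)\varphi_s(x)$, where $\chi\in C_c^\infty$ has values in $[0,1]$ and $\chi(0)=1$.

For $R\ge1$, the test function in the drift term is bounded by $CR^{-1}P_{t-s}(f+|\nabla f|)$. By the first moment formula in (8), the drift term tends to $0$ in $L^1$ as $R\to\infty$. The stochastic integrals converge in $L^2$ by dominated convergence, since (10) gives
$$E\int_0^t\|u_s(\varphi_s\sigma)\|^2ds\le C\,(Tm)_t(f\otimes f)<\infty .$$
This proves (12). The same formula holds for $v$.

*Step 2: product moments are at least $m$.* Let $w_t$ be any of the Radon measures $E[u_t\otimes u_t]$, $E[u_t\otimes v_t]$ and $E[v_t\otimes v_t]$. By (12) and Itô's isometry, $w_t$ and $m^0_t+(Tw)_t$ agree on $f\otimes g$ for all nonnegative $f,g\in C_c^\infty$. They are therefore equal. Iterating,
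$$w=\sum_{k<N}T^km^0+T^Nw\qquad\text{for all }N. \tag{13}$$
The remainder is nonnegative, so (6) gives $w\ge m$.

*Step 3: second moments are at most $m$.* Write $w\preceq w'$ if $w_t(f\otimes f)\le w'_t(f\otimes f)$ for all $t>0$ and all Borel $f\ge0$. The operator $T$ preserves this relation, because
$$(Tw)_t(f\otimes f)=\int_0^t\!\int_Sw_s(g_{s,\theta}\otimes g_{s,\theta})\,d\theta\,ds,\qquad g_{s,\theta}(x)=\sigma_x(\theta)P_{t-s}f(x)\ge0 .$$

If $w$ is $E[u\otimes u]$ or $E[v\otimes v]$, then (8) says that $w\preceq Cm$. Hence
$$T^Nw\preceq C\,T^Nm=C\sum_{k\ge N}T^km^0 .$$
Evaluated on $f\otimes f$ with $0\le f\in C_c$, the right side is the tail of a convergent series. So (13) gives $w_t(f\otimes f)=m_t(f\otimes f)$.

Combining Steps 2 and 3, for $0\le f\in C_c$ we obtain
$$E\big(u_t(f)-v_t(f)\big)^2=2m_t(f\otimes f)-2E[u_t(f)v_t(f)]\le0 .$$
Continuity of paths finishes the proof. ∎

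## 6. Proof of Theorem 1

To pass from the martingale problem to (9) we use Doob's representation argument, which we include for completeness.

**Lemma 7.** *A solution with admissible $u_0$ is a $W$-solution for some $W$ on an extension of the filtered probability space.*

**Proof.** Condition (S2) and the lower bound in (4) give (8). Put $\Phi_sf=u_s(f\sigma)$. By (10) and (7), for almost every $(s,\omega)$ this belongs to $L^2(S)$ for all $f\in C_c$. By (S1) and polarization, $z(f)$ and $z(g)$ have covariation $\int\langle\Phi_sf,\Phi_sg\rangle\,ds$.

Apply Gram–Schmidt to the vectors $\Phi_sf_i$, with $f_i$ as in Section 4. This gives predictable orthogonal vectors $e^j_s=\sum_{i\le j}c^{ij}_s\Phi_sf_i$, each of norm $0$ or $1$. Their closed span contains every $\Phi_sf$. Let $\Pi_s$ be the orthogonal projection onto this span.

The vector stochastic integrals $\beta^j=\int\sum_{i\le j}c^{ij}_s\,dz_s(f_i)$ are orthogonal martingales with quadratic variations $\int\|e^j_s\|^2ds$. Adjoin an independent cylindrical Brownian motion $W'$, and for $h\in L^2(S)$ set
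$$W_t(h)=\sum_j\int_0^t\langle h,e^j_s\rangle\,d\beta^j_s+\int_0^t\langle h-\Pi_sh,dW'_s\rangle .$$
The covariation of $W(h)$ and $W(h')$ is $t\langle h,h'\rangle$. By Lévy's theorem, $W$ is a cylindrical Brownian motion.

The covariation of $W(h)$ and $z(f)$ is $\int\langle h,\Phi_sf\rangle\,ds$. Hence $z(f)-\int\langle\Phi_sf,dW_s\rangle$ has zero quadratic variation, which gives (9). ∎

**Existence.** A deterministic $\mu\in\mathcal H_\alpha$ is admissible. The process of Proposition 5 started at $\mu$ satisfies (S1) by (9), and (S2) by the upper bound in (4). Call its law $Q_\mu$.

**The conditional law.** Let $H(u)$ be a bounded continuous function of finitely many variables $u_{t_j}(g_j)$, with $g_j\in C_c$. Let $Q^n_\mu(H)$ be the value of $EH(u^n)$ when $u_0=\mu$.

Formula (11) is jointly measurable in $(u_0,W)$, and $W$ is independent of $\mathcal F_0$. Hence $\mu\mapsto Q^n_\mu(H)$ is Borel, and $E[H(u^n)\mid\mathcal F_0]=Q^n_{u_0}(H)$ for every admissible $u_0$.

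Let $n\to\infty$. By Propositions 5 and 6, $\mu\mapsto Q_\mu(H)$ is Borel and every $W$-solution satisfies
$$E[H(u)\mid\mathcal F_0]=Q_{u_0}(H). \tag{14}$$
The monotone class theorem extends both statements to all bounded measurable $H$.

**Uniqueness and the Markov property.** Let $u$ be any solution. The events $\{N_{j,\alpha}(u_0)\le j\}$ belong to $\sigma(u_0)$ and increase to an event of probability one. Multiplying $u$ by the indicator of one of them gives a solution with admissible initial condition. We may therefore assume that $u_0$ is admissible and, by Lemma 7, that $u$ is a $W$-solution.

By Propositions 5 and 6, $E[u_t\otimes u_t]=m_t$. So (5) gives
$$EN_{a+1,\rho}(u_t)<\infty\qquad(t>0,\ 0\le\rho<d-\alpha). \tag{15}$$
Since $\alpha<d-\alpha$, the measure $u_t$ is admissible and lies in $\mathcal H_{\alpha+}$ a.s.

By the Markov property of $(B,B')$, the family $m$ built from the initial condition $u_t$ is $m_{t+\cdot}$. Hence $u_{t+\cdot}$ satisfies (8) and (9) for the noise $W_{t+\cdot}-W_t$ and the filtration $\mathcal F_{t+\cdot}$. Applying (14) to it gives (1) in the extended filtration, and therefore in the original one. The case $t=0$ is uniqueness in law. ∎

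## 7. Proofs of Theorems 2 and 3

By (1) at $t=0$, we may take $u$ to be the process of Proposition 5 with deterministic $u_0=\mu$. The one exception is Theorem 2(2), for which we will average a bound over $u_0$. Write $\mathbf E_\mu=\int\mu(dx)\mathbf E_x$.

For deterministic $h\in L^2([0,t]\times S)$, let
$$D_h=\exp\Big(\int_0^t\langle h_s,dW_s\rangle-\frac12\int_0^t\|h_s\|^2ds\Big).$$
By the Cameron–Martin theorem, the law of $u^n_t(f)$ under $D_h\,dP$ is the law under $P$ of
$$\mathbf E_\mu\Big[f(B_t)Z^n_t(B)\exp\int_0^t\langle\sigma^n_{B_s},h_s\rangle\,ds\Big]. \tag{16}$$

### Dimension: Theorem 3(1)

By (15), almost surely $\iint_{A\times A}|x-y|^{-\rho}\,u_t(dx)u_t(dy)<\infty$ for all bounded Borel $A$ and all $0<\rho<d-\alpha$. By Frostman's energy criterion, a set carrying a nonzero measure for which this integral is finite has Hausdorff dimension at least $\rho$. ∎

### Full support: Theorem 3(2)

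Let $0\le f\in C_c$ be nonzero, and let $A=\{u_t(f)=0\}$. If $h$ is bounded with compact support, the exponent in (16) is bounded in absolute value by a constant $c$ that does not depend on $n$ or $B$. Letting $n\to\infty$, we get for $\gamma>0$
$$E\exp(-\gamma e^cu_t(f))\le E[D_h\exp(-\gamma u_t(f))]\le E\exp(-\gamma e^{-c}u_t(f)).$$
Letting $\gamma\to\infty$ gives $E[D_h1_A]=P(A)$.

These $D_h$ span a dense subspace of the square-integrable functionals of $(W_s)_{s\le t}$. Hence $1_A$ is a.s. constant. Since $Eu_t(f)=\mu(P_tf)>0$, we conclude that $P(A)=0$. Apply this to one such $f$ supported in each ball of a countable base. ∎

### A half-moment bound

For $L>0$ let $\psi_L(r)=\exp(-\kappa\sqrt L\,e^{-r^2})$, $r\ge0$. This function is increasing in $r$, is at most $1$, and tends to $0$ pointwise as $L\to\infty$.

**Lemma 8.** *Let $u$ be any solution, and put $\mu=Eu_0$. Let $\ell$ be a positive continuous function on a nondegenerate compact interval $I\subset[0,t]$, and put $L=\int_Ids/\ell(s)$. Then, for $x_0\in\mathbb R^d$ and lower semicontinuous $f\ge0$,*
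$$\Big(E\sqrt{u_t(f)}\Big)^2\le e\int_I\mathbf E_\mu\Big[f(B_t)\,\psi_L\Big(\frac{|B_s-x_0|}{\sqrt{\ell(s)}}\Big)\Big]\frac{ds}{L\,\ell(s)} .$$

**Proof.** The right side is linear in $\mu$. By conditioning on $u_0$ and Jensen's inequality, we may therefore take $u_0$ deterministic. By monotone convergence, we may take $f\in C_c$.

Choose
$$h_s=-(\kappa\sqrt L)^{-1}\,\sigma^{1/\ell(s)}_{x_0}\,1_I(s).$$
By (3), $\int\|h_s\|^2ds=1$, so $ED_h^{-1}=e$. For $n\ge\max_I(1/\ell)$ and $s\in I$, (3) also gives
$$\langle\sigma^n_x,h_s\rangle=-\frac\kappa{\sqrt L}\int_0^{1/\ell(s)}e^{-\lambda|x-x_0|^2}d\lambda\le\frac1{L\,\ell(s)}\log\psi_L\Big(\frac{|x-x_0|}{\sqrt{\ell(s)}}\Big).$$

By Cauchy–Schwarz,
$$\Big(E\sqrt{u_t(f)}\Big)^2\le e\,E[D_hu_t(f)]=e\lim_nE[D_hu^n_t(f)].$$
Evaluate the last expectation using (16) and $EZ^n_t(B)=1$. Then apply Jensen's inequality for the probability measure $ds/(L\ell(s))$ on $I$. ∎

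In what follows, $\xi$ is a standard Gaussian vector in $\mathbb R^d$.

### Death: Theorem 2(1)

Take $f=1$, $x_0=0$, $I=[1,t]$ and $\ell(s)=s$. Since $\mu$ is finite, dominated convergence gives
$$\Big(E\sqrt{u_t(1)}\Big)^2\le e\int\mu(dx)\,E\,\psi_{\log t}(|x|+|\xi|)\longrightarrow0 .$$
By (1) and (S2), $u_t(1)$ is a nonnegative martingale. It therefore converges a.s. along rational times, and the limit must be $0$.

The map $t\mapsto u_t(1)$ is a supremum of continuous functions. Its supremum over any interval $(t_0,\infty)$ thus equals its supremum over the rationals in that interval. So $u_t(1)\to0$ a.s. ∎

### Local extinction and singularity: Theorems 2(2) and 3(3)

Let $U$ be the open ball with centre $x_0$ and radius $\varepsilon<\sqrt{t/2}$, and let $|U|$ be its volume. Take $f=1_U$, $I=[t/2,t-\varepsilon^2]$ and $\ell(s)=t-s$. Then $L=\log(t/(2\varepsilon^2))$. With $\ell=\ell(s)$, the expectation $\mathbf E_\mu[\cdots]$ in Lemma 8 equals
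$$\int_UE\Big[(G_s*\mu)(x+\sqrt\ell\,\xi)\;\psi_L\Big(\frac{|x-x_0+\sqrt\ell\,\xi|}{\sqrt\ell}\Big)\Big]dx .$$

Suppose that $(G_s*\mu)(y)\le Me^{a|y-x_0|}$ for all $y$ and all $s\in[t/2,t]$, where $a\ge0$. Since $|x-x_0|\le\sqrt\ell\le\sqrt t$ for $x\in U$, we obtain
$$\Big(E\sqrt{u_t(U)/|U|}\Big)^2\le eM\,E\Big[e^{a\sqrt t(1+|\xi|)}\,\psi_L(1+|\xi|)\Big]. \tag{17}$$

In Theorem 2(2), $\mu=Eu_0$ is uniformly bounded on unit balls. So (17) holds with $a=0$ and a single $M$ for all $t\ge2$. Fix $\varepsilon$ and let $t\to\infty$. Then $L\to\infty$, and $u_t(U)\to0$ in probability. This proves Theorem 2(2).

For Theorem 3(3), fix $t$ and a deterministic $\mu\in\mathcal H_\alpha$. Since $\mu(e^{-a|\cdot|})<\infty$ for some $a$, (17) holds at every $x_0$, with $M=M(x_0,t)$. Let $\varepsilon\to0$ along a sequence. By Fatou's lemma, for each $x_0$,
$$\liminf u_t(U)/|U|=0\quad\text{a.s.}$$
By Fubini's theorem, almost surely this holds for Lebesgue-almost every $x_0$. By the Lebesgue differentiation theorem, the absolutely continuous part of $u_t$ is zero. ∎
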